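\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{clm}[Th]{Claim}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Obs}[Th]{Observation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Majority is least stable at correlation one half]{Majority is least stable at correlation one half, and for small weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a weighted majority of $n$ random signs and flip each sign independently with probability $(1-\rho)/2$. The limiting form of the `majority is least stable' conjecture of Benjamini, Kalai and Schramm asserts that the old and new outcomes have correlation at least $\frac2\pi\arcsin\rho$. We prove this for all weights when $\rho$ lies in an interval around $\frac12$, and for all $\rho\in[0,1]$ when the normalised weights are below an absolute constant. In particular, if each term of a randomly signed sum is coloured red with probability $\frac14$, then the red part outweighs the rest with probability at most $\frac13$, which is best possible.
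\end{abstract}

\maketitle

\section{Introduction}

Let $a_1,\dots,a_n$ be real numbers with $\sum a_i^2=1$, and let $\epsilon_1,\dots,\epsilon_n$ be independent uniform signs. Tomaszewski's problem compares the sum $\sum\epsilon_ia_i$ with its standard deviation. Dvo\v{r}\'ak, van Hintum and Tiba \cite{dht} showed that $\PP(|\sum\epsilon_ia_i|\le1)\ge0.46$, Keller and Klein \cite{kk} obtained the optimal bound $\frac12$, and Hollom and Portier \cite{hp} settled the counterpart for the other tail.

Here we compare the sum with a random part of itself. Colour each term red independently with probability $p\le\frac12$. Let $Y$ be the sum of the red terms and $X$ the sum of the others. How large can $\PP(|Y|>|X|)$ be? On this event, flipping the red signs reverses the sign of the sum, so the question is one about noise. A \emph{weighted majority} is a function $f:\{\pm1\}^n\to\{\pm1\}$ which equals $1$ exactly when $\sum\epsilon_ia_i\ge\theta$, for some threshold $\theta$. With $\rho=1-2p$, its \emph{noise stability} is $\Stab_\rho(f)=\EE f(\epsilon)f(\epsilon')$, where $\epsilon'$ is obtained from $\epsilon$ by flipping the red signs.

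The `majority is least stable' conjecture of Benjamini, Kalai and Schramm \cite{bks}, which appears along with Tomaszewski's in the list \cite{open}, said that for odd $n$ simple majority minimises the stability. Gopi, Heilman and Kane, and Jain (see \cite{jain}) observed that this fails for fixed $n$; see also \cite{bs,kkm}. What survives is the limiting form (see \cite[Chapter 5]{book}), which asserts that every weighted majority satisfies
\begin{equation}\label{mls}
\Stab_\rho(f)\ge\frac2\pi\arcsin\rho
\end{equation}
for $0\le\rho\le1$. This would be tight, as the right-hand side is the limit for simple majority. Peres \cite{peres} proved that $1-\Stab_\rho(f)=O(\sqrt{1-\rho})$, which is the right order of magnitude. As $\rho\to0$, \eqref{mls} predicts Fourier weight at least $\frac2\pi$ on degrees at most one. There the bound $\frac12$ of Gotsman and Linial \cite{gl} was improved by De, Diakonikolas and Servedio \cite{dds}, who treated this problem together with Tomaszewski's, and by Fang and Wang \cite{fw}. None of these results gives \eqref{mls} at any $\rho\in(0,1)$. Our main theorem does so in the middle of the range.

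\begin{Th}\label{main1}
There is an absolute constant $c>0$ such that \eqref{mls} holds for every weighted majority $f$ whenever $|\rho-\frac12|\le c$. In particular, $\Stab_{1/2}(f)\ge\frac13$.
\end{Th}

The case $\rho=\frac12$ also turns out to control all the others when no single weight is large.

\begin{Th}\label{main2}
There is an absolute constant $c>0$ such that if $\sum a_i^2=1$ and $\max|a_i|\le c$, then \eqref{mls} holds for every threshold and every $\rho\in[0,1]$.
\end{Th}

We do not prove \eqref{mls} for all weights and all $\rho$ simultaneously.

Note that Theorem \ref{main2} has no error term, so it does not follow from the central limit theorem. It is even sensitive to ties. For equal weights and any even $n$, the sign of the sum, taken to be $0$ on a tie, violates \eqref{mls} for small $\rho$. A proof has to recover this deficit from the way in which ties and near-ties are broken, at every scale.

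At $\rho=\frac12$ we achieve this by a short exact argument, which combines mirroring with a coupling of three sparse sums that add up to zero. For small weights, we show that the difference of the two sides of \eqref{mls} is governed by a convex increasing function $M(\rho^2)$. The exact argument gives $M(\frac14)\ge\frac16$, an analysis near $\rho=1$ gives $M\le\frac12$, and convexity then forces $M\ge\frac1{18}$.

\section{Set up}

We write $c,C$ for positive absolute constants, and $x\lesssim y$ for $x\le Cy$. We set $\sgn0=0$, write $Z$ for a standard normal variable, and put $\mu=\EE|Z|=\sqrt{2/\pi}$ and $A(\rho)=\frac2\pi\arcsin\rho$. Integrals without limits are over $\mathbb R$, as principal values at $0$ where needed. We often use the formula $|y|=\frac2\pi\int_0^\infty(1-\cos ty)t^{-2}dt$.

For $0<q\le1$, let $\xi_1,\dots,\xi_n$ be independent, equal to $\pm q^{-1/2}$ with probability $q/2$ each and to $0$ otherwise. For $q<1$ put $\zeta_i=(q\xi_i^2-q)/\sqrt{q(1-q)}$. Write $\xi_I=\prod_{i\in I}\xi_i$, and similarly for other vectors. The products $\xi_I\zeta_J$ with $I\cap J=\emptyset$ form an orthonormal basis, and we call $|I|+|J|$ the \emph{degree}. When $q=1$ we have $\xi=\epsilon$ and only $J=\emptyset$ occurs. We denote the coefficients of a function $H$ by $\hat H(I,J)$, put $\hat H(I)=\hat H(I,\emptyset)$, and let $H_k$ be the Euclidean vector $(\hat H(I))_{|I|=k}$. Thus $\Stab_\rho(f)=\sum_k\rho^k|f_k|^2$.

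Lowering $\theta$ slightly, we may assume that the sum never equals $\theta$. The function $\sgn(\sum\epsilon_ia_i-\epsilon_0\theta)=\epsilon_0f(\epsilon_0\epsilon)$ has the same coefficients as $f$, on sets of the same or larger size. So it is no more stable than $f$. Until the final proof we may therefore assume that
$$f=\sgn S,\qquad S=\sum_{i=1}^n\epsilon_ia_i,\qquad a_1\ge\dots\ge a_n>0,\qquad\sum a_i^2=1,$$
where $S$ never vanishes. Put
$$\kappa=\sum a_i^4,\qquad\cE(\rho)=\Stab_\rho(f)-A(\rho),$$
and note that $a_1^4\le\kappa\le a_1^2$.

Given $p$, let $z_i=\epsilon_i$ if $i$ is red and $z_i=0$ otherwise. Put $r=\sqrt p$. Then $\xi=z/r$ has the distribution above with $q=p$, and we regard $G=\sgn Y=\sgn\sum a_iz_i$ as a function of $\xi$. The following mirroring identity is essentially due to Peres \cite{peres}.

\begin{lem}\label{mirror}
We have $\PP(f(\epsilon)\ne f(\epsilon'))=\EE fG=\sum_kr^k\langle f_k,G_k\rangle$. Consequently $\cE(1-2p)=2(A(r)-\EE fG)$.
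\end{lem}

\begin{proof}
The indicator of $f(\epsilon)\ne f(\epsilon')$ equals $\frac12(\sgn(X+Y)-\sgn(X-Y))\sgn Y$, and $(X,-Y)$ has the same law as $(X,Y)$. This gives the first equality. The second follows from $\EE(\epsilon_I\mid z)=r^{|I|}\xi_I$. Finally, $A(1-2r^2)=1-2A(r)$.
\end{proof}

\section{Central case - $\rho=\frac12$}

In this section we prove the following proposition.

\begin{Prop}\label{half}
We have $\cE(\frac12)\ge c\kappa$.
\end{Prop}

Throughout this section $p=\frac14$. The inequality for three numbers used in the next lemma is familiar from Kalai's proof of Arrow's theorem \cite{kalai} and from the work of Kindler and O'Donnell \cite{ko} on Gaussian noise. Three uniform signs cannot have pairwise correlation $-\frac12$, but three sparse signs can.

\begin{lem}\label{triangle}
If $H:\{-1,0,1\}^n\to[-1,1]$ is odd, then $\sum_{I,J}2^{-|I|}3^{-|J|}\hat H(I,J)^2\le\frac13$.
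\end{lem}

\begin{proof}
Independently for each $i$, let $(z_i^1,z_i^2,z_i^3)$ be a uniform permutation of $(1,-1,0)$ with probability $\frac38$, and $(0,0,0)$ otherwise. Each of $z^1,z^2,z^3$ has the law of $z$. We have $\EE z_i^1z_i^2=-\frac18$ and $\EE(z_i^1z_i^2)^2=\frac18$. Hence
$$\EE\xi_i^1\xi_i^2=-\tfrac12,\qquad\EE\zeta_i^1\zeta_i^2=\tfrac13,\qquad\EE\xi_i^1\zeta_i^2=0.$$
As $H$ is odd, only sets $I$ of odd size contribute, so the sum in the lemma equals $-\EE H(z^1)H(z^2)$. Any $x,y,w\in[-1,1]$ satisfy $xy+yw+wx\ge-1$. Apply this to $H(z^1),H(z^2),H(z^3)$ and take expectations.
\end{proof}

By Lemma \ref{mirror} and the inequality $2xy\le x^2+y^2$,
$$1-\Stab_{1/2}(f)=2\sum_I2^{-|I|}\hat f(I)\hat G(I)\le\Stab_{1/2}(f)+\sum_I2^{-|I|}\hat G(I)^2 .$$
Lemma \ref{triangle} now gives
\begin{equation}\label{exact}
\Stab_{1/2}(f)\ge\frac13+\frac12\sum_{I,\ J\ne\emptyset}2^{-|I|}3^{-|J|}\hat G(I,J)^2,
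\end{equation}
which already proves \eqref{mls} at $\rho=\frac12$.

\begin{Obs}
The same argument shows that $\Phi:=\EE|\EE(F\mid z)|\le\frac13$ for every odd $F:\{\pm1\}^n\to\{\pm1\}$. Indeed, with $G=\sgn\EE(F\mid z)$, mirroring gives $2\Phi\le1-\Stab_{1/2}(F)$, and Lemma \ref{triangle} gives $2\Phi\le\Stab_{1/2}(F)+\frac13$. So at $p=\frac14$ large majorities are asymptotically optimal among odd functions in Yang's problem on correlation distillation with erasures (see \cite{open,ix}).
\end{Obs}

It remains to bound the last sum in \eqref{exact} from below. Let $Y_j=\sum_{i\ne j}a_iz_i$ and
$$\delta_j=\tfrac12\big(\sgn(Y_j+a_j)+\sgn(Y_j-a_j)\big)-\sgn Y_j .$$
For $j\notin I\cup J$ we have $\hat G(I,J\cup\{j\})^2=\frac3{16}\hat\delta_j(I,J)^2$. Since $m\le2^{m-1}$ for integers $m\ge1$, \eqref{exact} implies
\begin{equation}\label{gap}
\cE(\tfrac12)\ge\frac1{32}\sum_j\sum_{I,J}2^{-|I|}6^{-|J|}\hat\delta_j(I,J)^2 .
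\end{equation}

\begin{lem}\label{window}
Let $n\ge2$, $s_j=(1-a_j^2)^{1/2}$ and $t_j=\min\{a_j,(\sum_{i>j}a_i^2)^{1/2}\}$. Then $\EE|Y_j|\one_{|Y_j|\le a_j}\ge ct_j^2/s_j$.
\end{lem}

\begin{proof}
Write $t=t_j$, which we may assume is positive. We first find a partial sum $U$ of $Y_j$ with $\PP(t/10\le|U|\le a_j)\ge\frac1{20}$. If $a_{j+1}\ge t/2$, take $U=a_{j+1}z_{j+1}$. Otherwise, use a set of indices beyond $j$ whose squared weights add up to a number in $[t^2/4,t^2/2]$. Then $\EE U^2\in[t^2/16,t^2/8]$ and
$$\EE U^4\le3(\EE U^2)^2+\tfrac14t^2\EE U^2\le\tfrac58t^2\EE U^2.$$
The required bound follows, because
$$\frac{3t^4}{128}\le\EE U^2(t^2-U^2)\le\frac{t^4}{100}+\frac{t^4}4\PP(t/10\le|U|\le t).$$

The characteristic function $\phi$ of $W=Y_j-U$ is nonnegative, and it is at least $\frac12$ on $[0,1/s_j]$. So for $u=t/20$,
$$\PP(|W|\le u)\ge\EE\Big(1-\frac{|W|}u\Big)_+=\frac2\pi\int_0^\infty\frac{1-\cos ux}{ux^2}\phi(x)\,dx\ge\frac{cu}{s_j}.$$
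As $W$ is symmetric and independent of $U$, with probability at least $ct/s_j$ we have $t/10\le|U|\le a_j$, $|W|\le u$ and $UW\le0$. In that case $t/20\le|Y_j|\le a_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{half}]
If $n=1$, then $\cE(\frac12)=\frac16$, so let $n\ge2$. We have $-Y_j\delta_j\ge\frac12|Y_j|\one_{|Y_j|\le a_j}$. By Lemma \ref{window} and the Cauchy--Schwarz inequality, the degree one part of $\delta_j$ has norm at least $ct_j^2/s_j^2$. So \eqref{gap} gives $\cE(\frac12)\ge c\sum_j(t_j/s_j)^4$.

Let $m$ be the first index with $t_m<a_m$. Then $t_j/s_j\ge a_j$ for $j<m$, and also for $j=1$. Moreover $\sum_{j\ge m}a_j^4\le2a_m^4\le2a_1^4$. Hence $\sum_j(t_j/s_j)^4\ge\kappa/3$.
\end{proof}

\section{Second case - $\rho$ close to $\frac12$}

We now compare $f$ with a Gaussian model. Put $\gamma_0=0$ and $\gamma_k=\frac1\pi\int(\ii t)^{k-1}e^{-t^2/2}dt$ for $k\ge1$. Then $\gamma_k=0$ for even $k$, $\gamma_1=\mu$, $\gamma_{k+2}=-k\gamma_k$, and $A(\rho)=\sum_k\gamma_k^2\rho^k/k!$. For $q\in(0,1]$ and a unit vector $b$ with nonnegative entries, define
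$$\ell=\sum b_j\xi_j,\qquad\kappa_q=\frac1q\sum b_j^4,\qquad v=\sum_I\gamma_{|I|}b_I\xi_I=\frac1{\pi\ii}\int\prod_j(1+\ii tb_j\xi_j)\,e^{-t^2/2}\frac{dt}t .$$
The number $k!\sum_{|I|=k}b_I^2$ is the probability that $k$ independent samples from the distribution $(b_j^2)$ are distinct. So $\EE v^2\le A(1)=1$, and by the Bonferroni inequalities
\begin{equation}\label{birthday}
|v_k|^2=\frac{\gamma_k^2}{k!}\Big(1-\binom k2\sum b_j^4+O\big(k^4\max_j b_j^2\sum b_j^4\big)\Big).
\end{equation}

\begin{Prop}\label{deriv}
Take $q=1$ and $b=a$, and put $\Lambda=\EE|S|-\mu$. Then $|\Lambda|\lesssim\kappa$ and $|f_k-v_k|^2\lesssim k^4\kappa$. Moreover, for $0\le\rho\le\rho_1<1$,
$$\cE'(\rho)=\frac{2\mu\Lambda}{(1-\rho^2)^{3/2}}+\sum_{k\ge1}k\rho^{k-1}|f_k-v_k|^2+O_{\rho_1}(a_1\kappa).$$
\end{Prop}

We prove the first two lemmas for general $q$ and $b$, as we shall need them again. Write $\|H\|_{(\omega)}^2=\sum\omega^{|I|+|J|}|\hat H(I,J)|^2$, so that $\|\cdot\|=\|\cdot\|_{(1)}$ is the $L^2$ norm.

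\begin{lem}\label{product}
For $y\in\mathbb R^n$ and $\omega\in\{1,2\}$,
$$\Big\|\prod_je^{\ii y_j\xi_j}-\prod_je^{-y_j^2/2}(1+\ii y_j\xi_j)\Big\|_{(\omega)}\le2e^{(\omega-1)|y|^2/2}\Big(\frac1q\sum y_j^4\Big)^{1/2}.$$
If $q=\omega=1$, the left-hand side is also at most $\sum y_j^4+(\sum y_j^6)^{1/2}$.
\end{lem}

\begin{proof}
The inner product in question is the tensor power of $\langle U,V\rangle=\omega\EE U\overline V-(\omega-1)\EE U\,\EE\overline V$. In one coordinate, let $U=e^{\ii y\xi-(\omega-1)y^2/2}$ and $V=e^{-\omega y^2/2}(1+\ii y\xi)$. Both have norm at most $1$, since $1-(\EE\cos y\xi)^2\le y^2$. With $x=(2\omega-1)y^2/2$,
$$\langle U,V\rangle=e^{-x}\,\EE(\cos y\xi+\omega y\xi\sin y\xi)\ge e^{-x}(1+x)-\frac{y^4}{3q}\ge1-\frac{2y^4}q .$$
So $\|\prod U_j-\prod V_j\|_{(\omega)}^2\le2-2\prod\langle U_j,V_j\rangle\le4\sum y_j^4/q$, which is the first bound.

For the second, write $e^{-y^2/2}(1+\ii y\epsilon)=Re^{\ii(y+\vartheta)\epsilon}$ with $1-y^4\le R\le1$ and $|\vartheta|\le|y|^3$. The difference of the products has modulus at most $\sum y_j^4+|\sum\vartheta_j\epsilon_j|$.
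\end{proof}

\begin{lem}\label{stable}
Let $H$ take values in $[-1,1]$, and put $D=\EE\min(|\ell|,1)|H-\sgn\ell|$. The degree $k$ part of $H-v$ has squared norm at most $C(k+1)^4(\kappa_q+D)$.
\end{lem}

\begin{proof}
The squared norm is at most $4$, so we may assume that $\max b_j^2\le\frac1{2(k+1)}$. We can then split the indices greedily into $k+1$ blocks $K$, each with $\tau:=\sum_Kb_j^2\ge\frac1{2(k+1)}$. Let $\EE_K$ denote averaging over the coordinates in $K$. Every basis function of degree $k$ misses some block, so it suffices to show that $\|\EE_K(H-v)\|^2\lesssim\tau^{-3}(\kappa_q+D)$.

Let $\ell'=\sum_{j\notin K}b_j\xi_j$ and
$$g=\EE_Z\sgn(\ell'+\sqrt\tau Z)=\frac1{\pi\ii}\int e^{\ii t\ell'}e^{-\tau t^2/2}\frac{dt}t .$$
The function $\EE_Kv$ is given by the same integral with $\prod_{j\notin K}e^{-t^2b_j^2/2}(1+\ii tb_j\xi_j)$ in place of $e^{\ii t\ell'}$. So Lemma \ref{product} gives $\|g-\EE_Kv\|\lesssim\tau^{-1}\sqrt{\kappa_q}$.

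Since $\sum\EE|b_j\xi_j|^3\le\sqrt{\kappa_q}$, the Berry--Esseen theorem shows that the distribution functions of $\sum_Kb_j\xi_j$ and $\sqrt\tau Z$ differ by at most $C\tau^{-3/2}\sqrt{\kappa_q}$. Hence $|\EE_K\sgn\ell-g|\lesssim\tau^{-3/2}\sqrt{\kappa_q}$. Also, with $D_K=\EE_K\min(|\ell|,1)|H-\sgn\ell|$ and $0<y\le1$,
$$\EE_K|H-\sgn\ell|\le D_K/y+2\EE_K\one_{|\ell|<y}\le D_K/y+C\tau^{-3/2}(y+\sqrt{\kappa_q}).$$
Let $y\to\sqrt{D_K/2}$, square, and take expectations. The three estimates together give the lemma.
\end{proof}

The next lemma holds for every unit vector, whether or not $S$ vanishes. Its use of convexity goes back to Haagerup \cite{haagerup}; see \cite{yu} for a related bound on $\Lambda$.

\begin{lem}\label{fourier}
Let $\phi(t)=\prod\cos a_jt$ and $\psi(t)=\sum\sin^2a_jt$. Then
$$\int_{1/a_1}^\infty e^{-\psi(t)/4}\frac{dt}{t^2}\lesssim\kappa,\qquad\int_0^\infty|\phi(t)-e^{-t^2/2}|\frac{dt}{t^2}\lesssim\kappa .$$
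Moreover, $\EE|S|=\mu+O(\kappa)$ and $\EE|S|^3=2\mu-\frac12\mu\kappa+O(a_1^2\kappa)$.
\end{lem}

\begin{proof}
By convexity, $e^{-\psi(t)/4}\le\sum_ja_j^2\exp(-\sin^2(a_jt)/4a_j^2)$. For $t\le\pi/2a_j$ the $j$th exponential is at most $e^{-t^2/\pi^2}$, whose integral over $t\ge1/a_1$ is $O(a_1^4)$. Over the period centred at $m\pi/a_j$, where $m\ge1$, its integral against $t^{-2}$ is $O(a_j^2/m^2)$. This proves the first bound.

We always have $|\phi|\le e^{-\psi/2}$. For $|t|\le1/a_1$, the series for $\log\cos$ gives
$$\phi(t)=e^{-t^2/2}\big(1-\kappa t^4/12+O(a_1^2\kappa(t^6+t^8))\big).$$
The second bound and the estimate for $\EE|S|$ follow. Finally,
$$\EE|S|^3-\EE|Z|^3=\frac{12}\pi\int_0^\infty(\phi(t)-e^{-t^2/2})\frac{dt}{t^4}.$$
The range $t\le1/a_1$ contributes $-\frac12\mu\kappa+O(a_1^2\kappa)$, and the rest contributes $O(a_1^2\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deriv}]
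The first two assertions follow from Lemmas \ref{fourier} and \ref{stable}. From now on, implied constants may depend on $\rho_1$. Put $\tau=1-\rho^2$, $L(\rho)=\sum\rho^k\langle f_k,v_k\rangle$ and $V(\rho)=\sum\rho^k|v_k|^2$. Then
\begin{equation}\label{split}
\cE=2L-V-A+\sum_k\rho^k|f_k-v_k|^2 .
\end{equation}
We have $A'=\mu^2\tau^{-1/2}$. Since $(\rho^2A'')'=3\mu^2\rho^2\tau^{-5/2}$, \eqref{birthday} gives
\begin{equation}\label{Vder}
V'=A'-\tfrac32\mu^2\kappa\rho^2\tau^{-5/2}+O(a_1^2\kappa).
\end{equation}

It remains to find $L'$. Let $S_i=S-\epsilon_ia_i$. The discrete derivative of $f$ in direction $i$ is $g_i=\one_{|S_i|<a_i}$. For random variables $W_i$ not depending on $\epsilon_i$, write
$$[W_i]=\sum_ia_i\EE g_iW_i=\EE f\sum_i\epsilon_ia_iW_i.$$
This is a positive linear functional. Comparing coefficients, we find that $L'(\rho)=[\Psi_i]$, where
$$\Psi_i=\frac1\pi\int\prod_{j\ne i}(1+\ii t\rho\epsilon_ja_j)\,e^{-t^2/2}dt .$$
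Let $T=\sum\epsilon_ja_j^3$ and $T_i=T-\epsilon_ia_i^3$.

\begin{clm}\label{brackets}
We have $[1]=\mu+\Lambda$, $[a_i^2]=\mu\kappa+O(a_1\kappa)$, $[T_i^2]\lesssim a_1^2\kappa$ and
$$[a_i^2+S_i^2]=\tfrac32\mu\kappa-2\Lambda+O(a_1\kappa).$$
\end{clm}

\begin{proof}
First, $[1]=\EE|S|$. Next, $[a_i^2]=\sum a_i^3\hat f(\{i\})$, where $|f_1-\mu a|\lesssim\sqrt\kappa$ and $\sum a_i^6\le a_1^2\kappa$. Since $\kappa\le\|T\|$ and $\EE T^4\le3\|T\|^4$,
$$[T_i^2]=\EE f\Big(ST^2-2\kappa T+\sum\epsilon_ia_i^7\Big)\lesssim\sum a_i^6.$$
Finally, the discrete derivative of $S|S|$ in direction $i$ is $2a_i\max(|S_i|,a_i)-g_i(a_i^2-S_i^2)$, and $\EE\max(|S_i|,a_i)=\EE|S|$. Hence $[a_i^2-S_i^2]=2\EE|S|-\EE|S|^3$, and Lemma \ref{fourier} gives the last estimate.
\end{proof}

In the next two expansions, the implied constants are polynomials in $|t|$. The modulus of the integrand of $\Psi_i$ is $e^{-\tau t^2/2-x}$, where $x\ge0$ and
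$$x=\tfrac12t^2\rho^2-\tfrac12\sum_{j\ne i}\log(1+t^2\rho^2a_j^2)=\tfrac12t^2\rho^2a_i^2+\tfrac14t^4\rho^4\kappa+O\big(a_1^2(a_i^2+\kappa)\big).$$
Its argument is $\sum_{j\ne i}\epsilon_j\arctan(t\rho a_j)=t\rho S_i+O(\Theta_i)$, where $\Theta_i=|T_i|+a_1\kappa$. Integrating the real part, we find that on the event $g_i=1$,
$$\Psi_i=\frac\mu{\sqrt\tau}\Big(1-\frac{\rho^2(a_i^2+S_i^2)}{2\tau}-\frac{3\rho^4\kappa}{4\tau^2}\Big)+O\big(a_1^2(a_i^2+\kappa)+a_i\Theta_i+\Theta_i^2\big).$$
Claim \ref{brackets} and the inequality $[a_i\Theta_i]^2\le[a_i^2][\Theta_i^2]$ now give
$$L'=A'+\mu\Lambda\tau^{-3/2}-\tfrac34\mu^2\kappa\rho^2\tau^{-5/2}+O(a_1\kappa).$$
Together with \eqref{split} and \eqref{Vder}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Propositions \ref{half} and \ref{deriv} give $\cE(\rho)\ge(c-C|\rho-\frac12|)\kappa$ for $0\le\rho\le\frac34$.
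\end{proof}

\section{Third case - $\rho$ close to $1$}

For Theorem \ref{main2} we need bounds in both directions near $\rho=1$. The lower bound confines $\rho$ to a compact subset of $[0,1)$, and the upper bound enters the convexity argument. In this section $r=\sqrt p$ is smaller than a suitable absolute constant, and $o_r(1)$ denotes a quantity that tends to zero with $r$, uniformly in all other parameters.

\begin{Prop}\label{nearone}
We have $\cE(1-2p)\ge0$. Moreover, for fixed $p$,
$$\limsup_{a_1\to0}\frac{\cE(1-2p)}\kappa\le\frac{\mu^2+o_r(1)}{4r}.$$
\end{Prop}

Let $h(y)=\EE\sgn(ry+\sqrt{1-r^2}Z)$. Then $\EE|h(Z)|=A(r)$, and $h'(y)=\mu se^{-s^2y^2/2}$ with $s=r/\sqrt{1-r^2}$. In particular, $|h(y)|\ge\frac r2\min(|y|,1)$.

\begin{lem}\label{linear}
In the setting of Lemma \ref{stable}, for any $q$,
$$\sum_kr^k\langle H_k,v_k\rangle=\EE Hh(\ell)+O(r^2(\kappa_q+D)).$$
\end{lem}

\begin{proof}
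We must bound $\EE Hu$, where $u=h(\ell)-\sum_Ir^{|I|}\gamma_{|I|}b_I\xi_I$. With $y_j=rtb_j$,
$$u=\frac1{\pi\ii}\int\Big(\prod_je^{\ii y_j\xi_j}-\prod_je^{-y_j^2/2}(1+\ii y_j\xi_j)\Big)e^{-(1-r^2)t^2/2}\frac{dt}t .$$
Lemmas \ref{product} and \ref{stable} give
$$|\EE(H-v)u|\le\|H-v\|_{(1/2)}\|u\|_{(2)}\lesssim r^2(\kappa_q+D).$$

To bound $\EE vu$, consider the polynomial $P(w)=\EE u\prod_j(1+wb_j\xi_j)$. The numbers
$$\EE e^{\ii y_j\xi_j}(1+wb_j\xi_j)\quad\text{and}\quad e^{-y_j^2/2}(1+\ii wb_jy_j)$$
have modulus at most $e^{|wb_jy_j|}$ and differ by $O((y_j^4+|wb_jy_j^3|)/q)$. Since $\sum|wb_jy_j|=r|wt|\le r^2|w|^2+t^2/4$, we obtain
$$|P(w)|\lesssim r^3\kappa_q(1+|w|)e^{r^2|w|^2}\qquad(w\in\mathbb C).$$
As $u$ is odd, $P(0)=0$, so the Schwarz lemma lets us replace $1+|w|$ by $|w|$. Therefore $\EE vu=\frac1{\pi\ii}\int P(\ii t)e^{-t^2/2}dt/t=O(r^3\kappa_q)$.
\end{proof}

For a unit vector $b$ with nonnegative entries, let $\ell=\sum b_jz_j/r$ and $S_b=\sum b_j\epsilon_j$. Let $D_f$ and $D_G$ be the values of $D$ for $f$ (with $q=1$) and for $G$ (with $q=p$), and put $\Delta=\kappa_p+D_f+D_G$. The vectors $v_k$ do not depend on $q$, and
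$$\langle f_k,G_k\rangle=\langle f_k,v_k\rangle+\langle G_k,v_k\rangle-|v_k|^2+\langle f_k-v_k,G_k-v_k\rangle.$$
So Lemmas \ref{mirror}, \ref{stable} and \ref{linear}, together with \eqref{birthday}, give
\begin{equation}\label{expansion}
\EE fG=\EE fh(S_b)+\EE Gh(\ell)-A(r)+r\langle f_1-\mu b,G_1-\mu b\rangle+O(r^2\Delta).
\end{equation}

\begin{lem}\label{moments}
Suppose that $\max b_j\le2r$. Then
\begin{enumerate}
\item[(i)] $\EE|S_b|=\mu+O(r^2\kappa_p)$ and $\EE|h(S_b)|=A(r)+O(r^3\kappa_p)$;
\item[(ii)] $\EE|\ell|\le\mu-c\kappa_p$ and $\EE|h(\ell)|\le A(r)-cr\kappa_p$;
\item[(iii)] $A(r)-\EE|h(\ell)|\le\big(\frac18\mu^2+o_r(1)+C\max b_j^2/p\big)r\kappa_p$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|h(y)|=-\int_0^\infty\min(|y|,x)h''(x)dx$, and for $x\ge0$
$$\min(|y|,x)=\frac2\pi\int_0^\infty(1-\cos ty)(1-\cos tx)\frac{dt}{t^2}.$$
Hence
$$|h(y)|=\frac2\pi\int_0^\infty(1-\cos ty)m(t)\frac{dt}{t^2},\qquad m(t)=\mu s\int_0^\infty\Big(1-\cos\frac{xt}s\Big)xe^{-x^2/2}dx .$$
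Here $0\le m(t)\le2r$. By the Riemann--Lebesgue lemma, $m(t)=(\mu+o_r(1))r$ for $t\ge\sqrt r$. Part (i) now follows from Lemma \ref{fourier}.

Put $x_j=b_j/r\le2$, omitting zero entries. The characteristic function of $\ell$ is $\phi(t)=\prod(1-pw_j)$, where $w_j=1-\cos tx_j$. The inequality $\arcsin y\ge y+y^3/6$ on $[0,1]$ gives $t^2x_j^2/2\ge w_j+w_j^2/6$. Also $\log(1-pw_j)\ge-pw_j-p^2w_j^2$. So for $p\le\frac1{10}$,
$$\phi(t)\ge e^{-t^2/2}\exp\Big(\frac p{15}\sum w_j^2\Big).$$
Thus $\phi(t)-e^{-t^2/2}$ is nonnegative, and on $[\frac14,\frac12]$ it is at least $cp\sum x_j^4=c\kappa_p$. This proves (ii).

Comparing factors shows that $\phi(t)-e^{-t^2/2}\le\kappa_pt^4$. Using this for $t<\sqrt r$, we get
$$A(r)-\EE|h(\ell)|\le(\mu+o_r(1))r(\mu-\EE|\ell|)+o_r(1)r\kappa_p .$$
By convexity, $\phi(t)\le\exp(-p\sum w_j)\le\sum b_j^2\exp(-w_j/x_j^2)$. The last exponential is the characteristic function of $x_jW(x_j^{-2})$, where $W$ is the simple random walk in continuous time with jump rate $1$. In terms of Bessel functions, it is classical that
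$$\EE|W(y)|=ye^{-y}(I_0(y)+I_1(y))=\mu\sqrt y\Big(1-\frac1{8y}+O(y^{-2})\Big).$$
Hence $\EE|\ell|\ge\mu\sum b_j^2(1-x_j^2/8-Cx_j^4)$. As $\sum b_j^2x_j^2=\kappa_p$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{nearone}]
For the upper bound take $b=a$, so that $D_f=D_G=0$ and $\kappa_p=\kappa/r^2$. By Lemma \ref{stable}, $|f_1-\mu a|\lesssim\sqrt\kappa$ and $|G_1-\mu a|\lesssim\sqrt\kappa/r$. So \eqref{expansion} and Lemma \ref{moments}(i) give $\EE fG=\EE|h(\ell)|+O(\kappa)$. Now apply Lemma \ref{moments}(iii) and Lemma \ref{mirror}.

For the lower bound, suppose that $\EE fG>A(r)$. As $A(r)\ge\mu^2r$, Lemma \ref{mirror} gives $\langle f_1,G_1\rangle\ge\mu^2-r\ge\frac12$. Put $\beta=|G_1|\ge\frac12$, $b=G_1/\beta$ and $\alpha=\langle f_1,b\rangle$. Since $0\le\hat G(\{j\})\le\EE|\xi_j|=r$, we have $0\le b_j\le2r$ and $\kappa_p\le4$. By Lemma \ref{moments},
$$\beta=\EE G\ell\le\mu-c\kappa_p-D_G,\qquad\alpha=\EE fS_b\le\mu+Cr^2-D_f .$$
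As $\alpha\beta\ge\mu^2-r$, it follows that $\Delta\lesssim r$.

Lemma \ref{stable} gives $|\beta-\mu|\lesssim\Delta^{1/2}$. Since $\EE S_b^4\le3$, for $y\ge1$ we have
$$|\alpha-\mu|\le C\Delta+\EE|S_b||f-\sgn S_b|\le C\Delta+yD_f+6y^{-3}.$$
Taking $y=\Delta^{-1/4}$ shows that $|\alpha-\mu|\lesssim\Delta^{3/4}$. The inner product in \eqref{expansion} equals $(\alpha-\mu)(\beta-\mu)$, which is therefore $O(r^{1/4}\Delta)$. Finally, $\EE fh(S_b)\le\EE|h(S_b)|-\frac r2D_f$, and similarly for $G$. So \eqref{expansion} and Lemma \ref{moments} give
$$\EE fG\le A(r)-cr\Delta+Cr^{5/4}\Delta\le A(r),$$
a contradiction.
\end{proof}

\section{Last case - $a_1$ small}

\begin{Prop}\label{small}
For every $\rho_1<1$ there is $\eta>0$ such that if $a_1\le\eta$, then $\cE(\rho)\ge\rho\kappa/30$ for all $0\le\rho\le\rho_1$.
\end{Prop}

Throughout this section, fix a sequence of weight vectors with $a_1\to0$, and take limits along a fixed non-principal ultrafilter. By Proposition \ref{deriv},
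\begin{equation}\label{integrated}
\frac{\cE(\rho)}{\rho\kappa}=\frac{2\mu\Lambda}{\kappa\sqrt{1-\rho^2}}+\sum_{k\text{ odd}}\rho^{k-1}|u_k|^2+O_{\rho_1}(a_1),\qquad u=\frac{f-v}{\sqrt\kappa}.
\end{equation}
Here $\Lambda/\kappa$ is bounded and $|u_k|^2\lesssim k^4$. So the left-hand side converges uniformly on compact subsets of $[0,1)$, and we can define $M$ on $[0,1)$ by
$$\lim\frac{\cE(\rho)}{\rho\kappa}=\frac{\mu^2M(\rho^2)}{\sqrt{1-\rho^2}} .$$
The idea behind the next lemma is that $u$ behaves like a function supported on the hyperplane $S=0$.

\begin{lem}\label{convex}
The function $M$ is a power series whose coefficients, except possibly the constant term, are nonnegative. In particular, $M$ is convex and nondecreasing.
\end{lem}

\begin{proof}
We start with the following claim.

\begin{clm}\label{kill}
For each fixed even $k\ge0$, we have $|(Su)_k|\to0$.
\end{clm}

\begin{proof}
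Implied constants may depend on $k$. Put $\gamma_{-1}=\mu$ and
$$w=\frac1\pi\int\Big(1-e^{-t^2/2}\prod_j(1+\ii t\epsilon_ja_j)\Big)\frac{dt}{t^2}=\sum_{|I|\text{ even}}\gamma_{|I|-1}a_I\epsilon_I .$$
For $|I|=k$, the coefficient of $\epsilon_I$ in $Sv$ is
$$a_I\Big(k\gamma_{k-1}+\gamma_{k+1}\Big(1-\sum_{i\in I}a_i^2\Big)\Big)=a_I\Big(\gamma_{k-1}-\gamma_{k+1}\sum_{i\in I}a_i^2\Big).$$
Hence $|(Sv-w)_k|\lesssim(\sum a_i^6)^{1/2}\le a_1\sqrt\kappa$.

Next, $Sf=|S|$. Take blocks $K$ as in the proof of Lemma \ref{stable}. Then $\EE_K(|S|-w)$ equals
$$\frac1\pi\int\Big(e^{-\tau t^2/2}\prod_{j\notin K}e^{-t^2a_j^2/2}(1+\ii t\epsilon_ja_j)-\prod_{j\in K}\cos ta_j\prod_{j\notin K}e^{\ii t\epsilon_ja_j}\Big)\frac{dt}{t^2}.$$
By Lemma \ref{fourier}, applied to the rescaled block, replacing the product of cosines by $e^{-\tau t^2/2}$ costs $O(\kappa)$. By the second part of Lemma \ref{product}, what remains has norm $O(a_1\sqrt\kappa)$. So $|(Sf-w)_k|\lesssim a_1\sqrt\kappa$ as well, and $|(Su)_k|\lesssim a_1$.
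\end{proof}

Multiplication by $S$ equals $Q+Q^*$, where $Q\epsilon_I=\sum_{i\in I}a_i\epsilon_{I\setminus\{i\}}$. These operators have norm at most $\sqrt{k+1}$ in degree $k$, and
$$(QQ^*-Q^*Q)\epsilon_I=\Big(1-2\sum_{i\in I}a_i^2\Big)\epsilon_I .$$
Let $\mathcal H_k$ be the Hilbert space obtained from bounded sequences of degree $k$ vectors, with the limiting inner product. On these spaces $QQ^*-Q^*Q=1$. By Claim \ref{kill},
\begin{equation}\label{ladder}
Qu_{k+1}=-Q^*u_{k-1}\qquad(k\ge0\text{ even},\ u_{-1}=0).
\end{equation}

The nonzero spectrum of $Q^*Q$ on $\mathcal H_k$ is that of $QQ^*=Q^*Q+1$ on $\mathcal H_{k-1}$. By induction, the spectrum of $Q^*Q$ on $\mathcal H_k$ lies in $\{0,\dots,k\}$. On the eigenspace with eigenvalue $j$, the operator $Q$ lowers the eigenvalue by one and multiplies squared norms by $j$, while $Q^*$ raises it by one and multiplies squared norms by $j+1$.

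Let $n_{k,j}$ be the squared norm of the component of $u_k$ with eigenvalue $j$. Then \eqref{ladder} gives $n_{k+1,1}=0$, and $(j+1)n_{k+1,j+1}=jn_{k-1,j-1}$ for $j\ge1$. Hence $n_{k,j}=0$ for odd $j$, and $n_{l+2j,2j}=4^{-j}\binom{2j}jn_{l,0}$. Therefore
$$\lim\sum_{k\text{ odd}}\rho^{k-1}|u_k|^2=\frac1{\sqrt{1-\rho^2}}\sum_{l\text{ odd}}n_{l,0}\,\rho^{l-1},$$
and the lemma follows from \eqref{integrated}.
\end{proof}

\begin{lem}\label{sixth}
We have $M(\frac14)\ge\frac16$.
\end{lem}

\begin{proof}
We evaluate \eqref{gap} asymptotically. So let $p=\frac14$ and $\ell_j=2Y_j=\sum_{i\ne j}a_i\xi_i$. Checking cases gives
$$-\ell_j\delta_j=a_j\big(\sgn(\ell_j+2a_j)-\sgn(\ell_j-2a_j)\big)-(2a_j-|\ell_j|)_+ .$$
Taking expectations,
$$\EE(-\ell_j\delta_j)=4a_j\hat G(\{j\})-\frac4\pi\int_0^\infty\sin^2(a_jt)\,\phi_j(t)\frac{dt}{t^2},$$
where $\phi_j(t)=\prod_{i\ne j}(1-\frac12\sin^2a_it)\le2e^{-\psi(t)/2}$.

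Multiply by $a_j^2$ and sum over $j$. The first terms give $(4\mu+o(1))\kappa$, since $|G_1-\mu a|\lesssim\sqrt\kappa$ by Lemma \ref{stable}. In the integrals, the range $t>1/a_1$ contributes $O(a_1^2\kappa)$ by Lemma \ref{fourier}, because
$$\sum_ja_j^2\sin^2(a_jt)\phi_j(t)\le2a_1^2\psi(t)e^{-\psi(t)/2}\lesssim a_1^2e^{-\psi(t)/4}.$$
For $t\le1/a_1$ we have $\psi(t)\ge t^2/2$, so $\int_0^{1/a_1}\phi_j\to\sqrt{\pi/2}$ uniformly in $j$ by dominated convergence. This range therefore subtracts at most $(2\mu+o(1))\kappa$. Thus
$$\sum_ja_j^2\,\EE(-\ell_j\delta_j)\ge(2\mu-o(1))\kappa .$$
Now $-\ell_j\delta_j\ge0$, and $\delta_j=0$ unless $|\ell_j|\le2a_1$. So the same bound holds with $P(\ell_j)$ in place of $\ell_j$, for any fixed odd polynomial $P$ with $P'(0)=1$.

Write $P=\sum c_k\mathrm{He}_k$ in terms of the monic Hermite polynomials. By Newton's identities, $k!\sum_{|I|=k,\,j\notin I}a_I\xi_I$ is a polynomial in the power sums of $(a_i\xi_i)_{i\ne j}$. This polynomial reduces to $\mathrm{He}_k(\ell_j)$ when the second power sum is $1$ and the higher ones are $0$. The power sums converge to these values in every moment, uniformly in $j$. Since $P(\ell_j)$ has bounded degree, it follows that
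$$\sum_{I,J}2^{|I|}6^{|J|}\widehat{P(\ell_j)}(I,J)^2\to N(P):=\sum_k2^kk!\,c_k^2 .$$
By \eqref{gap} and the Cauchy--Schwarz inequality, $\lim\cE(\frac12)/\kappa\ge\mu^2/(8N(P))$.

For odd $k$ we have $|\mathrm{He}_k'(0)|=k!!$, so the supremum of $1/N(P)$ is
$$\sum_{k\text{ odd}}\frac{(k!!)^2}{2^kk!}=\frac{A''(1/2)}{\mu^2}=\frac4{3\sqrt3}.$$
Hence $\lim\cE(\frac12)/\kappa\ge\mu^2/(6\sqrt3)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
If the proposition fails, take our sequence to consist of counterexamples. For $\rho=1-2r^2$ we have $\sqrt{1-\rho^2}/\rho=(2+o_r(1))r$. So Proposition \ref{nearone} gives $\limsup_{x\to1}M(x)\le\frac12$. By Lemmas \ref{convex} and \ref{sixth},
$$\frac16\le M\Big(\frac14\Big)\le\frac34M(0)+\frac14\cdot\frac12 .$$
Thus $M\ge M(0)\ge\frac1{18}$. The uniform limit of $\cE(\rho)/(\rho\kappa)$ on $(0,\rho_1]$ is therefore at least $\mu^2/18=\frac1{9\pi}>\frac1{30}$, a contradiction.
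\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose there is a sequence of counterexamples, with thresholds $\theta$ and with $\max|a_i|\to0$. By the reduction in Section 2 and Proposition \ref{nearone}, the correlations $\rho$ stay below some $\rho_1<1$. Pass to a subsequence along which $\rho\to\rho_*$ and $\theta\to\theta_*\in[-\infty,\infty]$.

If $\theta_*=0$, then the reduction in Section 2 produces weight vectors whose largest entry tends to $0$. This contradicts Proposition \ref{small}.

If $\theta_*\ne0$, let $X_*,Y_*$ be independent centred normal variables with variances $(1+\rho_*)/2$ and $(1-\rho_*)/2$. By the central limit theorem,
$$\Stab_\rho(f)\to1-2\PP(|X_*-\theta_*|<|Y_*|)>1-2\PP(|X_*|<|Y_*|)=A(\rho_*),$$
which is again a contradiction.
\end{proof}

We end with two remarks. We have not computed the constants $c$ in the theorems, and we expect the values given by these arguments to be small. Also, the exact argument is tied to $\rho=\frac12$, since three exchangeable variables with sum zero always have pairwise correlation $-\frac12$. Handling large weights at a general correlation seems to require a further idea.

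\end{document}
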